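\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Confinement, subthreshold modes, and stability windows in the trapped complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a rigorous theory of the one- and two-dimensional (1D and 2D) cubic complex Ginzburg-Landau equation with uniform gain $\gamma$, diffusivity $\eta$, and a harmonic trap of frequency $\Omega$. Its nonlinear modes have so far been known from simulations and approximations. We prove that any $\eta>0$ keeps all solutions confined, however strong the gain, and that modes of every vorticity exist at all gains above their linear thresholds. These thresholds, previously identified with the existence boundaries, need not be such boundaries. For every $\eta>0$, a defocusing medium with suitable cubic loss supports a stable mode below the threshold, where the zero state is stable too. Modes also exist at an arbitrarily small fraction of the threshold gain. For $\eta\to0$ the stability boundaries are found exactly and do not depend on the Kerr coefficient. The ground state is stable up to $17$ times its threshold gain in 1D, and up to $5$ times in 2D. The unit vortex is stable at $2<\gamma/(\eta\Omega)<21/5$, higher-order vortices are unstable, and the 1D dipole mode has a stability window overlapping that of the ground state.
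\end{abstract}
\maketitle

\section{Introduction}

Localized states in lasers and exciton-polariton condensates are commonly described by complex Ginzburg-Landau equations (CGLEs). If the nonlinearity is purely cubic, the losses must be balanced by linear gain, which also amplifies perturbations in the empty background. Mayteevarunyoo, Malomed, and Skryabin \cite{MMS} proposed to remove this instability by combining a harmonic-oscillator (HO) trap with diffusion. Their simulations produced stable ground states (GSs), breathers, vortices, and rotating vortex complexes. They also solved the linearized equation and identified its gain threshold with the existence boundary of the nonlinear modes. The later review \cite{review} gives the same picture.

Rigorous results are available for neighboring models. Without diffusion, trapped stationary states were constructed for weak pump and loss \cite{HIM}. A global attractor was found for an equation in which the potential has a complex prefactor, and hence absorbs the field by itself \cite{CMS}. The stability of trapped pumped states without diffusion was studied numerically \cite{KB,Sierra} and, recently, with a trial-function method \cite{Krauss}. None of these works covers a real potential combined with uniform gain and diffusion.

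The objective of this work is to establish the mechanism of Ref.~\cite{MMS} by proof and to find where its modes exist and are stable. There are four results.

(i) For all parameter values with $\eta>0$, every solution stays bounded and localized.

(ii) A stationary mode of each vorticity (in 1D, of each parity) exists at every gain above its linear threshold.

(iii) The linear threshold is not, in general, the existence boundary. We find exactly when the GS branch bends below it, and prove that stable subthreshold modes occur for every $\eta>0$.

(iv) In the limit $\eta\to0$, the stability domains are those of Table~\ref{tab}.

\begin{table}[h]
\caption{Linear thresholds and stability windows for $\eta\to0$, in terms of $\gamma/(\eta\Omega)$. They hold for any fixed Kerr and cubic-loss coefficients.}
\label{tab}
\begin{tabular}{l|c|c}
Mode & threshold & stability window\\ \hline
1D ground state & $1/4$ & $(1/4,\ 17/4)$\\
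1D dipole & $3/4$ & $(15/4,\ 1713/236)$\\
2D ground state & $1/2$ & $(1/2,\ 5/2)$\\
2D vortex, $S=1$ & $1$ & $(2,\ 21/5)$\\
2D vortex, $S\geq2$ & $(S+1)/2$ & none
\end{tabular}
\end{table}

Several ideas used below come from other settings. The proof of (i) combines weighted estimates for the CGLE \cite{Mielke} with a cross-term functional of the hypocoercivity type \cite{Villani}. The proof of (ii) is a degree argument in the spirit of global bifurcation with a complex parameter \cite{Ize}. Subcritical onset caused by non-normality is known for hydrodynamic global modes \cite{Chomaz}, and a quintic amplitude equation was recently used for bistability in locally pumped polariton condensates \cite{Utesov}. The Kerr coefficient is known to drop out of the averaged CGLE on a periodic interval \cite{KTZ}.

The closest antecedent of (iv) is the analysis of energy minimizers in the conservative lowest-Landau-level problem \cite{GGT,Schwinte}. The algebra for co-rotating perturbations in Section IV is the same as there, and our critical values $g=2$ and $32/5$ are the reciprocals of the constants $1/2$ and $5/32$ of Ref.~\cite{GGT}. Here these constants are shown to control the full dissipative equation, with perturbations from all Landau levels included.

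Section II presents the model and the arguments common to both dimensions. Sections III and IV complete the proofs of (iii) and (iv) in 1D and 2D, respectively. Section V gives conclusions and open questions.

\section{The model and general results}

\subsection{The equation and its linear limit}

In dimension $d=1$ or $2$, with $r=|x|$, the model is \cite{MMS}
\begin{equation}
i\psi_t=-\tfrac12(1-i\eta)\Delta\psi-\sigma|\psi|^2\psi+i(\gamma-\Gamma|\psi|^2)\psi+\tfrac12\Omega^2r^2\psi ,\label{cgle}
\end{equation}
where $\eta,\gamma,\Gamma,\Omega>0$ and $\sigma$ is real ($\sigma<0$ means defocusing). We rescale to $\Omega=1$, which replaces $\gamma$ by $\gamma/\Omega$ and leaves $\eta,\sigma,\Gamma$ unchanged. A different choice of $\Omega$ restores the normalization $\gamma=\Gamma$ of Ref.~\cite{MMS}. Stationary modes $\psi=e^{-i\mu t}u$ satisfy
\begin{equation}
Au-\kappa|u|^2u=\lambda u,\qquad A=-\tfrac12(1-i\eta)\Delta+\tfrac12r^2,\label{stat}
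\end{equation}
with $\kappa=\sigma+i\Gamma$ and $\lambda=\mu-i\gamma$. A mode belongs to \emph{class} $S$ if $u=Y_Sy(r)$. Here $Y_S=r^Se^{iS\theta}$ with $S=0,1,2,\dots$ in 2D, and $Y_S=x^S$ with $S=0,1$ in 1D.

Below, $\|\cdot\|$ is the $L^2$ norm and $\langle f,h\rangle=\int f^*h$. The letters $C$ and $C'$ denote positive constants that may change from line to line. The domain of $A$ is $\mathcal D=\{u\in H^2:r^2u\in L^2\}$. It is an algebra, and $\||u|^2u\|_{\mathcal D}\le C\|u\|_\infty^2\|u\|_{\mathcal D}$. Hence Eq.~(\ref{cgle}) is locally well posed in $\mathcal D$, and solutions continue as long as $\|\psi\|_\infty$ is bounded.

The operator $A$ is the complex HO \cite{Davies,Boulton}. Put
\[
\alpha=\arctan\eta,\qquad a=(1-i\eta)^{-1/2}=\sqrt{\cos\alpha}\,e^{i\alpha/2}.
\]
The resolvent of $A$ is compact. In class $S$ its eigenfunctions are $Y_SL_n^{(S+d/2-1)}(ar^2)e^{-ar^2/2}$, with algebraically simple eigenvalues $(\nu+d/2)/a$, where $\nu=2n+S$. The linear thresholds are therefore
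\begin{equation}
\gamma_\nu=\Big(\nu+\frac d2\Big)\sqrt{\frac{\sqrt{1+\eta^2}-1}{2}} ,\label{thr}
\end{equation}
which for the lowest states are those of Ref.~\cite{MMS}. The propagator $e^{-i\tau A}$ has the Mehler kernel
\[
\Big(\frac{a}{2\pi i\sin(\tau/a)}\Big)^{d/2}\exp\Big\{\frac{ia}{4}\Big[|x-x'|^2\cot\frac{\tau}{2a}-|x+x'|^2\tan\frac{\tau}{2a}\Big]\Big\}.
\]
For small $\tau$, the coefficients of $|x-x'|^2$ and $|x+x'|^2$ in the exponent have real parts asymptotic to $-\eta/[2\tau(1+\eta^2)]$ and $-\eta\tau^3/96$. Thus the propagator is compact for $\tau>0$, and for $\tau$ below some $\tau_0$ its kernel is bounded by
\begin{equation}
C\tau^{-d/2}e^{-C'|x-x'|^2/\tau}.\label{gauss}
\end{equation}

Perturbations $e^{-i\mu t}(ve^{\Lambda t}+w^*e^{\Lambda^*t})$ of a mode obey
\begin{equation}
\Lambda v=-i(A-\lambda)v+i\kappa(2|u|^2v+u^2w),\label{lin}
\end{equation}
together with the same equation for $(\Lambda^*,w^*,v^*)$ in place of $(\Lambda,v,w)$. No symmetry is imposed on $v$ and $w$. We call a mode \emph{stable} if $\re\Lambda<0$ for all eigenvalues, except for an algebraically simple $\Lambda=0$ due to the phase invariance. It is \emph{unstable} if some $\re\Lambda>0$.

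These spectral notions imply the nonlinear ones. The linearization is a bounded perturbation of $-iA$, so it also generates a compact semigroup. The mode then has stable and unstable manifolds in $\mathcal D$, tangent to the corresponding spectral subspaces \cite{BJ}. For a stable mode, the stable manifold has codimension one and is transverse to $iu$, so its phase rotations fill a neighborhood of $u$. All nearby solutions thus converge exponentially to the mode, up to a constant phase. Likewise, the zero state is asymptotically stable at $\gamma<\gamma_0$.

\subsection{Confinement at arbitrary gain}

Introduce the moments
\[
N=\|\psi\|^2,\quad K=\|\nabla\psi\|^2,\quad X=\|r\psi\|^2,\quad J=\im\langle\psi,x\cdot\nabla\psi\rangle .
\]
If $\psi_t=-iA\psi+f$, integration by parts gives
\begin{align}
\dot N&=-\eta K+2\re\langle\psi,f\rangle,\label{mN}\\
\dot K&=-2J-\eta\|\Delta\psi\|^2-2\re\langle\Delta\psi,f\rangle,\label{mK}\\
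\dot X&=2J-\eta\|r\nabla\psi\|^2+\eta dN+2\re\langle r^2\psi,f\rangle,\label{mX}\\
\dot J&=K-X+\eta\,\im\langle\Delta\psi,x\cdot\nabla\psi\rangle+\im\langle f,2x\cdot\nabla\psi+d\psi\rangle.\label{mJ}
\end{align}

\emph{Result 1. Every solution of Eq.~(\ref{cgle}) with initial data in $\mathcal D$ exists for all $t>0$, and
\[
\limsup_{t\to\infty}\,(\|\psi\|_\infty+N+K+X)\le C,
\]
with $C$ independent of the data. Every stationary mode also satisfies $K+X\le CN$. The constants are uniform for bounded $\gamma$.}

We first bound the amplitude. Let $p=2+\eta/(2\sqrt{1+\eta^2})$, $\varpi=e^{-|x-x_0|}$, and $P=\int\varpi|\psi|^p$. The potential and the Kerr term do not contribute to $\dot P$. The vector $\nabla(|\psi|^{p-2}\psi^*)$ differs from $|\psi|^{p-2}\nabla\psi^*$ by at most $(p-2)|\psi|^{p-2}|\nabla\psi|$. Therefore
\[
\frac{\dot P}{p}\le\int\varpi\Big[-\frac\eta4|\psi|^{p-2}|\nabla\psi|^2+C|\psi|^{p-1}|\nabla\psi|+\gamma|\psi|^p-\Gamma|\psi|^{p+2}\Big]\le CP-C'P^{1+2/p},
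\]
by the Young and H\"older inequalities. Hence $R(t)=\sup_{x_0}P^{1/p}$ is bounded, and its upper limit does not exceed a constant independent of the data.

For $M(t)=\|\psi(t)\|_\infty$, the Duhamel formula and the bound (\ref{gauss}) give, at $\tau\le\min(t,\tau_0)$,
\[
M(t)\le C\tau^{-d/(2p)}R(t-\tau)+C\tau\max_{[t-\tau,t]}(M+M^3).
\]
Suppose that $M(t)$ is large and is the maximum over $[0,t]$. The choice $\tau=1/(4CM^2)$ makes the last term at most $M/2$, so that $M\le C'M^{d/p}\sup R$. (If this $\tau$ exceeds $t$, the Duhamel formula from time $0$ gives $M\le C'M(0)$.) Since $p>d$, $M$ is bounded and the solution is global. The same choice of $\tau$, made with $\limsup M$, bounds $\limsup M$ independently of the data.

Consequently, $f=(\gamma+i\kappa|\psi|^2)\psi$ obeys $|f|\le B|\psi|$, with $B$ independent of the data at large $t$. Set $c=2B+2$ and
\[
F=X+cJ+c^2K .
\]
Since $|J|\le\sqrt{KX}$, $F$ lies between $\frac12$ and $\frac32$ times $X+c^2K$. The terms of $\dot F$ that contain $\|\Delta\psi\|$ and $\|r\nabla\psi\|$ quadratically sum to at most
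\[
-\eta\big(\|r\nabla\psi\|^2-c\|\Delta\psi\|\|r\nabla\psi\|+c^2\|\Delta\psi\|^2\big)\le-\tfrac34\eta c^2\|\Delta\psi\|^2 .
\]
Equations (\ref{mK})--(\ref{mJ}) then give
\[
\dot F\le-2X+C\big(\sqrt{KX}+K+N+\sqrt N\|\Delta\psi\|\big)-\tfrac34\eta c^2\|\Delta\psi\|^2 .
\]
Using $K\le\sqrt N\|\Delta\psi\|$ and the Young inequality, we obtain
\begin{equation}
\dot F\le-(X+c^2K)+C_1N.\label{F}
\end{equation}
Finally, $N\le\pi\rho^dM^2+X/\rho^2$ for any $\rho>0$. Taking $\rho^2=2C_1$ yields $\dot F\le-F/3+C$, which bounds $X$, $K$, and $N$. For a stationary mode $\dot F=0$, and Eq.~(\ref{F}) gives $K+X\le CN$. This proves Result 1.

The cross term $cJ$ expresses the mechanism. The trap converts displacement into momentum, and diffusion damps the momentum.

\subsection{Existence above the threshold}

\emph{Result 2. For all $\eta,\Gamma>0$, all $\sigma$, and every $S$, a nonzero mode of class $S$ exists at each $\gamma>\gamma_S$.}

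Fix $\gamma_*>\gamma_S$, and consider all nonzero modes of class $S$ with $\gamma\le\gamma_*$. Multiplication of Eq.~(\ref{stat}) by $u^*$ gives
\begin{equation}
\gamma N=\frac\eta2K+\Gamma\!\int|u|^4,\qquad \mu N=\frac{K+X}{2}-\sigma\!\int|u|^4 .\label{bal}
\end{equation}
Thus $\gamma>0$, and Result 1 bounds $\|u\|_\infty$, $N$, $(K+X)/N$, and $|\lambda|$ on this set.

Next we fix the phase. The radial factor satisfies
\[
y''+\frac{d+2S-1}{r}y'=2a^2\Big(\frac{r^2}{2}-\lambda-\kappa|u|^2\Big)y,\qquad y'(0)=0,
\]
where the coefficient on the right is uniformly bounded on bounded intervals. The Gronwall inequality shows that $y(0)\ne0$ and that $|y|\le C_\rho|y(0)|$ at $r\le\rho$. It also gives $|y-y(0)|\le|y(0)|/2$ at $r\le\delta$, with one $\delta$ for all the modes. Since $X\le CN$, half of the norm lies in a fixed ball. Hence the functional $\ell(u)=\int_{r<\delta}Y_S^*u$ obeys $\|u\|\le C|\ell(u)|$. The same is true, with $\delta$ reduced if necessary, for the finitely many linear eigenfunctions of class $S$ with $\gamma_\nu\le\gamma_*$.

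Put $v=u/\ell(u)$ and $s=|\ell(u)|^2$. Then $(v,\lambda)$ is a fixed point of
\begin{equation}
(v,\lambda)\mapsto\big(A^{-1}(\lambda v+s\kappa|v|^2v),\ \lambda+1-\ell(v)\big).\label{map}
\end{equation}
This map is smooth and compact on $\Sigma_S\times\mathbb C$, where $\Sigma_S$ consists of class-$S$ functions with finite $N+K+X$. Conversely, any fixed point with $s>0$ yields the mode $u=\sqrt s\,v$. By the bounds above, the fixed points with $s\ge0$ and $-\im\lambda\le\gamma_*$ form a bounded, hence compact, set in $(v,\lambda,s)$.

At $s=0$ the fixed points are the linear eigenpairs. There the derivative of the identity minus the map (\ref{map}) is complex linear, and it is invertible because the eigenvalues are algebraically simple. Each such point therefore has Leray-Schauder index $+1$. By compactness and the implicit-function theorem, at a small $s_1>0$ all fixed points with $-\im\lambda\le\gamma_*$ are continuations of these, with the same index. At least one, originating from $\gamma_S$, has $-\im\lambda<\gamma_*$.

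Suppose that there is no mode with $\gamma=\gamma_*$. Consider the intersection of a large ball with the half-space $-\im\lambda<\gamma_*$. No fixed point lies on its boundary at $s\ge s_1$, so the degree in this set is independent of $s$. But the degree is positive at $s=s_1$ and zero at large $s$. This contradiction proves Result 2.

\subsection{The ground state near the threshold}

Define
\[
\zeta=e^{-i\alpha},\qquad\theta_k=-\arg(k+\zeta),\qquad\chi=\frac d2\theta_3=\frac d2\arctan\frac{\eta}{1+3\sqrt{1+\eta^2}} .
\]

\emph{Result 3. Let $\eta>0$ be arbitrary. If $\Gamma+\sigma\tan\chi>0$, the small-amplitude GS lies at $\gamma>\gamma_0$ and is stable. If $\Gamma+\sigma\tan\chi<0$, it lies at $\gamma<\gamma_0$ and is unstable. If $\sigma<0$ and $\Gamma$ is below, and sufficiently close to,
\begin{equation}
\Gamma_c=|\sigma|\tan\chi ,\label{Gc}
\end{equation}
then the branch turns back at some $\gamma_f<\gamma_0$. At $\gamma_f<\gamma<\gamma_0$ a stable GS coexists with the stable zero state.}

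Let $\phi=e^{-ar^2/2}$, $\lambda_0=d/(2a)$, and $u=\sqrt s\,v$, now with the normalization $\int\phi v=\int\phi^2$. The implicit-function theorem gives a branch
\[
v=\phi+sv_1+\dots,\qquad\lambda=\lambda_0+\lambda_1s+\lambda_2s^2+\dots,
\]
which is real-analytic in $s$, $\sigma$, and $\Gamma$. Accordingly, $\gamma(s)=\gamma_0+b_1s+b_2s^2+\dots$, with $b_k=-\im\lambda_k$. Multiplying Eq.~(\ref{stat}) by $\phi$, without conjugation, and integrating, we find
\begin{equation}
\lambda_1=-\kappa T,\qquad T=\Big(\frac{2}{3+\zeta}\Big)^{d/2},\qquad b_1=|T|(\Gamma\cos\chi+\sigma\sin\chi),\label{b1}
\end{equation}
and, at the next order,
\begin{equation}
\lambda_2\int\phi^2=-\kappa\int\phi\,(2|\phi|^2v_1+\phi^2v_1^*).\label{l2}
\end{equation}

The slope of the branch determines its stability. At $s=0$, the linearization $\mathcal L$ has the two-dimensional real kernel $\mathbb C\phi$. The rest of its spectrum lies at $\re\Lambda\le\gamma_0-\gamma_1<0$, where the semigroup decays exponentially. For small $s$ the perturbation is bounded and $O(s)$, so only two eigenvalues can come near the right half-plane. One is the phase eigenvalue $0$, and we call the other $\Lambda$.

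Let $\Pi$ be the spectral projection for this pair, followed by the quotient map modulo $iu$. Then $\Pi\mathcal L=\Lambda\Pi$. Differentiating Eq.~(\ref{stat}) along the branch gives $\mathcal L\,\partial_su=-(\gamma'+i\mu')u$. Since $2s\,\partial_su=\sqrt s\,[\phi+O(s)]$, application of $\Pi$ yields an exchange-of-stability relation of the type found in Ref.~\cite{CR},
\begin{equation}
\Lambda=-2s\,\gamma'(s)\,[1+O(s)],\label{exch}
\end{equation}
uniformly for bounded $\kappa$. With Eq.~(\ref{b1}), this proves the first two claims.

The last claim follows if $b_2>0$ at $\Gamma=\Gamma_c$. Indeed, $\gamma(s)$ is then strictly convex on an interval $[0,s_0]$ which is the same for all $\Gamma$ near $\Gamma_c$. For small $b_1<0$ it has a minimum $\gamma_f\approx\gamma_0-b_1^2/(4b_2)$ and returns to $\gamma_0$ within that interval. The rising part is stable by Eq.~(\ref{exch}).

To compute $b_2$, we use the Laguerre generating function
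\[
G_z=(1-z)^{-d/2}\exp\Big(-\frac{ar^2}{2}\,\frac{1+z}{1-z}\Big),
\]
which satisfies
\[
(A-\lambda_0)G_z=\frac{2z}{a}\partial_zG_z,\qquad\int G_zG_{z'}=(1-zz')^{-d/2}\int\phi^2 .
\]
It decays at large $r$ when $z$ lies in a certain disk. This disk contains $0$ and the points
\[
q=\frac{1+\zeta}{3+\zeta},\qquad q'=\frac{3\zeta-1}{3\zeta+1},
\]
for which $|q|,|q'|<1$, $|\phi|^2\phi=TG_q$, and $(\phi^*)^3=(1-q')^{d/2}G_{q'}$. The equation $(A-\lambda_0)v_1=\kappa T(G_q-\phi)$, with $\int\phi v_1=0$, is solved by
\[
v_1=\frac{\kappa Ta}{2}\int_0^q(G_z-\phi)\frac{dz}{z}.
\]
Substitution in Eq.~(\ref{l2}) gives
\[
\lambda_2=-\kappa T\Big\{\kappa Ta\,\Phi(q^2)+\frac12\big[\kappa Ta\,\Phi(qq')\big]^*\Big\},\qquad\Phi(z)=\int_0^z\frac{(1-t)^{-d/2}-1}{t}\,dt .
\]
At $\Gamma=\Gamma_c$ the product $\kappa T$ is real and nonzero. Hence
\begin{equation}
b_2=(\kappa T)^2|a|\cos\frac\alpha2\,\Big(\tan\frac\alpha2\,\re Z+\im Z\Big),\qquad Z=\Phi(q^2)-\frac12\Phi(qq').\label{b2}
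\end{equation}

The two arguments of $\Phi$ are equidistant from $1$:
\[
1-q^2=\frac{4(2+\zeta)}{(3+\zeta)^2}=\varrho^2e^{2i\xi_1},\qquad1-qq'=\frac{4(2+\zeta^*)}{|3+\zeta|^2}=\varrho^2e^{2i\xi_2}.
\]
Here $\xi_1=\theta_3-\theta_2/2$, $\xi_2=\theta_2/2$, and $\varrho^2=2\sqrt{5+4\cos\alpha}/(5+3\cos\alpha)$, which increases with $\alpha$. We have $\theta_k=0$ at $\alpha=0$, and $d\theta_k/d\alpha=(1+k\cos\alpha)/(k^2+1+2k\cos\alpha)$. It follows that $d\theta_2/d\alpha\le1/3$, that $d(2\theta_3-\theta_2)/d\alpha\ge0$, and that
\[
\frac{d(3\theta_2-4\theta_3)}{d\alpha}=\frac{(1-\cos\alpha)(5+6\cos\alpha)}{(5+4\cos\alpha)(5+3\cos\alpha)}\ge0 .
\]
Thus, for all $0<\alpha<\pi/2$,
\begin{equation}
\varrho^2<\frac{2}{\sqrt5},\qquad0\le2\xi_1\le\xi_2\le\frac\alpha6,\qquad0<\xi_2<\frac12\arctan\frac12<0.232 .\label{ang}
\end{equation}
Sections III and IV deduce $b_2>0$ from these inequalities.

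In the normalization $\sigma=-1$, $\Gamma=\gamma$ of Ref.~\cite{MMS}, the condition $\Gamma<\Gamma_c$ at threshold reads $\Omega<(\tan\chi)/\gamma_0$. The right-hand side is at most $2\cos(\alpha/2)\sqrt{\cos\alpha}/(3+\cos\alpha)<1/2$. The computations reported there used $\Omega\ge1$, which explains why the subcritical onset was not seen.

\subsection{Modes far below the threshold}

\emph{Result 4. Let $\sigma=-1$. For every $\delta>0$ there are $\eta,\Gamma>0$ for which a nonzero mode exists at some $\gamma<\delta\gamma_0$.}

As in Ref.~\cite{HIM}, we start from the conservative problem. For $\mu>d/2$, let $U>0$ be the class-$0$ minimizer of $\int[|\nabla U|^2+(r^2-2\mu)U^2+U^4]$. It solves Eq.~(\ref{stat}) with $\eta=\Gamma=\gamma=0$. With $\rho=(\mu-r^2/2)_+$, the functional equals, up to a constant,
\[
K+\|U^2-\rho\|^2+\int(r^2-2\mu)_+U^2 .
\]
For the trial function $\rho/\sqrt{1+\rho}$, the first term is at most $\int_{\rho>0}r^2/(1+\rho)$, the second is at most the volume of the ball $\rho>0$, and the third vanishes. At large $\mu$ the minimizer thus has $K+\|U^2-\rho\|^2\le C\mu^{d/2}\ln\mu$. The Cauchy-Schwarz inequality on that ball then gives $N\ge C'\mu^{1+d/2}$. Therefore $K/N\le C\mu^{-1}\ln\mu$, and we can fix $\mu$ with $2K/(dN)<\delta$.

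Treat $u$ and $\gamma$ as the unknowns in Eq.~(\ref{stat}), with $\im\langle U,u\rangle=0$. The derivative at $\eta=\Gamma=\gamma=0$ is
\[
(u_1+iu_2,\gamma)\mapsto(L+2U^2)u_1+i(Lu_2+\gamma U),\qquad L=-\tfrac12\Delta+\tfrac12r^2-\mu+U^2 .
\]
Since $U>0$ and $LU=0$, the operator $L$ is nonnegative with kernel spanned by $U$, and $L+2U^2>0$. The derivative is therefore invertible, and $U$ continues to small $\eta$ and $\Gamma$. Take $\Gamma=\eta^2$ and let $\eta\to0$. Equation (\ref{bal}) and $\gamma_0\approx\eta d/4$ give $\gamma/\gamma_0\to2K/(dN)<\delta$, which proves Result 4.

\subsection{The stability problem at weak diffusion}

Let $H=(r^2-\Delta)/2$, and let $\varphi_S\propto Y_Se^{-r^2/2}$ be normalized in $L^2$. Put $E=S+d/2$, $I=\int|\varphi_S|^4$, and
\begin{equation}
\varepsilon=\frac\eta2,\qquad\gamma=\varepsilon(E+g),\qquad\beta=-\frac\sigma\Gamma .\label{scal}
\end{equation}
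We keep $g>0$, $\sigma$, and $\Gamma$ fixed as $\varepsilon\to0$. Applied in class $S$ to $u=\sqrt s\,v$, the implicit-function theorem gives $v=\varphi_S+O(s+\varepsilon)$ and $\lambda=E-i\varepsilon E-s\kappa I+O(s^2+\varepsilon^2)$. Solving for $s$ at the gain (\ref{scal}) produces the mode
\begin{equation}
u=\sqrt{\frac{\varepsilon g}{\Gamma I}}\,[\varphi_S+O(\varepsilon)],\qquad\mu=E+\varepsilon\beta g+O(\varepsilon^2),\label{mode}
\end{equation}
where the corrections are analytic in $\varepsilon$.

\emph{Result 5. If $\gamma/(\eta\Omega)=(E+g)/2$ lies inside the corresponding window of Table~\ref{tab}, the mode (\ref{mode}) is stable for all sufficiently small $\eta$. If it lies outside the closure of the window, the mode is unstable for all sufficiently small $\eta$.}

The perturbation $\varepsilon\Delta$ is unbounded, so perturbation theory does not control the HO levels with $\nu\gtrsim1/\varepsilon$. We therefore show first that \emph{all eigenvalues with $\re\Lambda\ge0$ lie in a disk independent of $\varepsilon$.}

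Let $\re\Lambda\ge0$ and $\|v\|^2+\|w\|^2=1$. By Eq.~(\ref{lin}), the functions $e^{(\Lambda-i\mu)t}v$ and $e^{(\Lambda^*-i\mu)t}w^*$ solve $\psi_t=-iA\psi+f$, with $|f|\le C\eta(|v|+|w|)$ at $t=0$. Add the identities (\ref{mN})--(\ref{mJ}) for the two functions. At $t=0$, each time derivative becomes a multiplication by $2\re\Lambda$. Let $Y$ be the corresponding sum of $\|\Delta\psi\|^2+\|r\nabla\psi\|^2$. Then:
\begin{itemize}
\item Equation (\ref{mN}) gives $K\le C$ and $\re\Lambda\le C\eta$.
\item The sum of Eqs.~(\ref{mK}) and (\ref{mX}) gives $\eta Y\le C\eta(1+X+\sqrt Y)$, so $Y\le C(1+X)$.
\item Equation (\ref{mJ}) gives $X\le K+C\eta(1+\sqrt{KX}+Y)\le C+C\eta X$, so $X\le C$ for small $\eta$.
\end{itemize}
Taking the scalar product of Eq.~(\ref{lin}) with the larger of the two components now yields $|\Lambda|\le C(1+K+X)\le C'$, as claimed.

In this disk we use analytic perturbation theory \cite{Kato}. For an analytic family with fixed domain, an isolated semisimple eigenvalue splits, to first order, according to the eigenvalues of the perturbation projected onto its eigenspace. Up to bounded terms $O(\varepsilon^2)$, Eq.~(\ref{lin}) reads
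\[
\Lambda v=-i(H-E)v+\varepsilon(\Delta+E)v-\varepsilon g(1+i\beta)\Big[\Big(\frac{2|\varphi_S|^2}{I}-1\Big)v+\frac{\varphi_S^2}{I}w\Big].
\]
At $\varepsilon=0$ the eigenvalues are $-ik$ with integer $k$. The component $v$ then belongs to the HO level $\nu=S+k$, and $w^*$ to the level $S-k$. We write $\Lambda=-ik-\varepsilon z+o(\varepsilon)$, so that $\re z>0$ means damping.

A normalized HO state $h$ of level $\nu$ and angular momentum $m$ couples only to its \emph{partner} $h'$, which has level $2S-\nu$ and angular momentum $2S-m$. (In 1D only the level is specified.) Note that $\langle h,(\Delta+E)h\rangle=-k$, and define
\begin{equation}
W=\frac1I\int|\varphi_S|^2|h|^2,\qquad P=\nu-S+g(2W-1),\qquad V=\frac1I\int h^*h'^*\varphi_S^2 .\label{PWV}
\end{equation}
The phases are chosen so that $V$ is real, and $W'$, $P'$ refer to $h'$.

If the partner does not exist, then $\re z=P$. The case $h=h'=\varphi_S$ gives $z=0$ and $z=2g$, the former being the exact phase eigenvalue. For any other pair, $z$ is an eigenvalue of
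\[
\begin{pmatrix}P+i\beta(P-k)&(1+i\beta)gV\\(1-i\beta)gV&P'-i\beta(P'+k)\end{pmatrix}.
\]
With $p_\pm=(P\pm P')/2$, this gives
\[
\re z=p_+\pm\re\sqrt D,\qquad D=(p_-+i\beta p_+)^2+(1+\beta^2)g^2V^2 .
\]
For $p_+>0$, the inequality $|\re\sqrt D|<p_+$ is equivalent to $\re D+(\im D)^2/(4p_+^2)<p_+^2$. That is, $(1+\beta^2)(p_-^2+g^2V^2-p_+^2)<0$, and the Kerr coefficient factors out. A pair is thus damped if
\begin{equation}
P+P'>0\qquad\text{and}\qquad PP'>g^2V^2,\label{crit}
\end{equation}
and it contains a growing perturbation if either inequality is strictly reversed.

Only finitely many $k$ lie in the disk. The mode is therefore stable for small $\eta$ if all unpaired states have $P>0$ and all pairs satisfy Eq.~(\ref{crit}). It is unstable if one of these inequalities is strictly reversed.

To evaluate $W$, let $n=(\nu-|m|)/2$ and $j=|m|+d/2-1$, where in 1D $|m|=0,1$ is the parity. Formula 7.414.4 of Ref.~\cite{GR} states that
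\[
\int_0^\infty e^{-bt}t^j[L_n^{(j)}(t)]^2dt=\frac{(2n+j)!\,(b-1)^{2n}}{n!^2\,b^{2n+j+1}}\,{}_2F_1\Big(-n,-n;-2n-j;\frac{b(b-2)}{(b-1)^2}\Big).
\]
Its value and derivative at $b=2$, divided by the normalization $(n+j)!/n!$, give
\begin{equation}
\langle h,e^{-r^2}h\rangle=2^{-\nu-d/2}\binom{2n+j}{n},\qquad\frac{\langle h,r^2e^{-r^2}h\rangle}{\langle h,e^{-r^2}h\rangle}=\frac12\Big(1+\frac{j^2}{2n+j}\Big).\label{ov}
\end{equation}
The last fraction is taken as $0$ if $n=j=0$.

\section{Explicit results: the 1D setting}

We first complete the proof of Result 3. For $d=1$, $\Phi(z)=-2\ln[(1+\sqrt{1-z})/2]$, so that
\[
Z=f(\xi_2)-2f(\xi_1),\qquad f(\xi)=\ln\frac{1+\varrho e^{i\xi}}{2}.
\]
On $[0,\pi/2]$, $\re f$ decreases, $\im f$ increases, and $|f''|=\varrho/|1+\varrho e^{i\xi}|^2\le1/2$. Further, $f(0)$ is real and $f'(0)$ is imaginary. Equation (\ref{ang}) gives $-f(0)>0.027$ and $\xi_2^2/4<0.014$, whence
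\begin{gather*}
\re Z\ge-f(0)-\frac{\xi_2^2}{4}>0.013,\\
\im Z\ge\im\Big[f(\xi_2)-2f\Big(\frac{\xi_2}{2}\Big)+f(0)\Big]\ge-\frac{\xi_2^2}{8}>-0.03\,\xi_2 .
\end{gather*}
Since $\tan(\alpha/2)\ge3\xi_2$, the last factor in Eq.~(\ref{b2}) exceeds $0.009\,\xi_2$. Thus $b_2>0$ for every $\eta>0$.

We turn to Result 5. For the GS, all states with $\nu\ge1$ are unpaired. Equation (\ref{ov}) and the duplication formula give $W=c_\nu\equiv4^{-\nu}\binom{2\nu}{\nu}$, so
\[
P=\nu-g(1-2c_\nu).
\]
For $\nu=1$ we have $P=1$. For $\nu=2,\dots,7$, $P$ changes sign at
\[
g=8,\quad8,\quad\frac{256}{29},\quad\frac{128}{13},\quad\frac{3072}{281},\quad\frac{1024}{85},
\]
and for $\nu\ge8$ it does so at $g>\nu\ge8$. The GS is therefore stable at $0<g<8$ and unstable at $g>8$. The boundary is $\gamma=(17/4)\eta\Omega$, which is $17$ times the threshold.

For the dipole mode, $S=1$, Eq.~(\ref{ov}) gives
\[
W=\frac43\,c_\nu\,\frac{4\nu-1}{4\nu-2}.
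\]
The only pair consists of the levels $2$ and $0$. It has $P=1+g/6$, $P'=-1+g/3$, and, by a Gaussian integration, $V^2=1/18$. Then $PP'-g^2V^2=g/6-1$, so Eq.~(\ref{crit}) requires $g>6$.

The unpaired states, $\nu\ge3$, require $g(1-2W)<\nu-1$:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\nu$&3&4&5&6&7\\ \hline
$W$&$11/24$&$25/64$&$133/384$&$161/512$&$297/1024$\\
upper bound on $g$&$24$&$96/7$&$768/59$&$256/19$&$3072/215$
\end{tabular}
\end{center}
The smallest of these bounds is $g_*=768/59\approx13.02$. For $\nu\ge8$, the inequality $c_\nu\ge1/(2\sqrt\nu)$ shows that at $g\le g_*$
\[
P>\nu-1-g_*\Big(1-\frac{4}{3\sqrt\nu}\Big).
\]
The right-hand side is positive at $\nu=8$ and increases with $\nu$ from there. The dipole is thus stable at $6<g<768/59$ and unstable outside the closure of this interval, as stated in Table~\ref{tab}.

The two windows overlap. At $15/4<\gamma/(\eta\Omega)<17/4$ and small $\eta$, the GS and the dipole are both attractors. Neither the stable dipole nor this bistability was reported in Ref.~\cite{MMS}.

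\section{Explicit results: the 2D setting}

For $d=2$, $\Phi(z)=-\ln(1-z)$, and
\[
Z=-\ln\varrho+i(\xi_2-2\xi_1).
\]
By Eq.~(\ref{ang}), $\re Z>0$ and $\im Z\ge0$. Hence $b_2>0$, which completes the proof of Result 3. The critical loss is $\Gamma_c=|\sigma|\eta/(1+3\sqrt{1+\eta^2})$.

For the GS, Eq.~(\ref{ov}) gives $W=2^{-\nu}\binom\nu n$. At a given level this is smallest for $|m|=\nu$. Stability thus requires $g(1-2^{1-\nu})<\nu$ for all $\nu\ge1$. The bounds for $\nu=2$ and $\nu=3$ are both $g<4$, and the others are weaker. The GS therefore loses its stability at $\gamma=(5/2)\eta\Omega$, five times the threshold, through quadrupole and hexapole perturbations.

For the vortex with $S=1$,
\[
W=2^{-\nu}\binom\nu n\Big(1+\frac{m^2}{\nu}\Big),
\]
with $W=1$ at $\nu=0$. The only pair consists of $(\nu,m)=(2,2)$ and $(0,0)$. It has $P=1+g/2$, $P'=g-1$, and $V^2=1/2$. Then $PP'-g^2V^2=g/2-1$, which requires $g>2$.

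Among the unpaired states, the antivortex $(1,-1)$ has $P=g>0$. Those with $\nu=2,3$ have $W\ge1/2$, and hence $P>0$. For $\nu\ge4$ we have $W\ge(\nu+1)2^{-\nu}$, with equality at $|m|=\nu$. Indeed, $\binom\nu n\ge\nu$ and $m^2\ge1$ for $1\le n<\nu/2$, while $\binom{\nu}{\nu/2}\ge\nu+1$. The remaining conditions are therefore
\[
g<\frac{\nu-1}{1-(\nu+1)2^{1-\nu}} .
\]
The right-hand side equals $8$, $32/5$, $32/5$, and $48/7$ for $\nu=4,5,6,7$, and it exceeds $7$ for $\nu\ge8$. The vortex is thus stable at $2<g<32/5$, i.e., at $2<\gamma/(\eta\Omega)<21/5$, and unstable outside the closure of this interval. It coexists with the stable GS at $2<\gamma/(\eta\Omega)<5/2$.

For $S\ge2$ it suffices to examine the pair $h=\varphi_{2S}$, $h'=\varphi_0$. With $B_S=\binom{2S}{S}$, Gaussian integration gives
\[
W=\frac{1}{2^SB_S}\binom{3S}{S},\qquad W'=\frac{2^S}{B_S},\qquad V^2=\frac1{B_S}.
\]
For $S=2$, $PP'-g^2V^2=-4+g/6-g^2/12$, which is negative for all $g$. For $S\ge3$ we use $P+P'=2g(W+W'-1)$. At $S=3$, $W+W'=37/40<1$. When $S$ increases by one, $W$ and $W'$ are multiplied, respectively, by
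\[
\frac{3(3S+1)(3S+2)}{8(2S+1)^2}<1\qquad\text{and}\qquad\frac{S+1}{2S+1}<1 .
\]
Hence $P+P'<0$ for all $S\ge3$. All these vortices are unstable, and the proof of Result 5 is complete.

The numerical examples of Ref.~\cite{MMS} have finite $\eta$, so they permit only a rough comparison. For $\sigma=0$, that work shows a stable 2D GS at $\gamma/(\eta\Omega)\approx1.4$, and an unstable GS turning into a stable unit vortex at $\gamma/(\eta\Omega)\approx2.9$. Both agree with Table~\ref{tab}. For $\sigma=+1$, the instabilities there set in earlier than in the limit $\eta\to0$. The axisymmetric vortex is lost near $3.5$ rather than $4.2$, and the 1D GS is already unstable at $2.4$. In those runs $\gamma/\Omega$ is of order one, outside the regime of Eq.~(\ref{scal}).

\section{Conclusion}

We have proved that the HO trap and diffusion confine all solutions of the 1D and 2D cubic CGLE with uniform gain. Stationary modes of every vorticity exist at all gains above their linear thresholds. In defocusing media with weak cubic loss, modes also exist below the threshold, even at an arbitrarily small fraction of it. For cubic loss slightly below the value (\ref{Gc}), they include stable modes coexisting with a stable zero state. This on-off bistability needs no quintic term or saturable absorber. For weak diffusion, the stability boundaries of the GSs, the dipole, and the vortices are given by the rational numbers in Table~\ref{tab}.

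Some questions remain open. For $\Gamma+\sigma\tan\chi>0$ we have shown that the GS branch starts toward larger gain, but have not excluded large-amplitude modes below the threshold. The stability of the deeply subthreshold modes of Result 4 has not been determined. The breathers and rotating complexes observed in Ref.~\cite{MMS} obey the bounds of Result 1, but their existence and stability still rest on simulations.

\end{document}
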